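\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bd}{\mathbb B^d}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title[Balanced metrics on the unit ball]{Uniqueness and non-uniqueness of balanced metrics\\ associated with Drury-Arveson-type Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
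\subjclass[2020]{Primary 32A36, 32Q15; Secondary 46E22, 47A13, 43A90}

\begin{document}

\begin{abstract}
A K\"ahler potential $\Phi$ on the unit ball $\Bd$ is balanced if the Hilbert module with representing measure $e^{-\Phi}\det(\partial\bar\partial\Phi)\,dV$ has a constant multiple of $e^{\Phi}$ as the diagonal of its kernel. The Drury-Arveson-type modules provide the examples $\Phi_a=-a\log(1-|z|^2)$, $a>d$. We study the question, going back to Engli\v{s}, whether these are determined by their boundary behaviour. The answer depends on the dimension. If $d\le13$, or $a\le d+1$, or $a\ge d^2/(4\pi)$, then every balanced $\Phi$ with $\Phi-\Phi_a\to0$ at the boundary equals $\Phi_a$. No symmetry is assumed, and the unit disc is included. If $2d\le a<d^2/160$, then there are uncountably many such $\Phi$ which are radial and define mutually non-isometric complete metrics. When $\Phi-\Phi_a$ decays at a power rate, we characterize uniqueness for all $d$ and $a$ by an equation involving gamma functions. If $\Phi-\Phi_a$ is only required to be bounded, then uniqueness of the metric fails for all $d\ge2$ and $a>d$.
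\end{abstract}

\maketitle

\section{A uniqueness problem}

In \cite{CPT}, Chavan, Pradhan and Trivedi classified the Drury-Arveson-type Hilbert modules associated with products of directed trees. Their method is to replace a module by an operator-valued representing measure. This measure splits into a radial and a spherical factor, and the radial factor is governed by a moment sequence in one variable. The basic example is the module $\HH_a$ over $\mathbb C[z_1,\ldots,z_d]$ with kernel
\[
\kappa(z,w)=(1-\inp zw)^{-a},\qquad z,w\in\Bd .
\]
For $a>d$, its norm is represented by the probability measure
\begin{equation}\label{split}
dv_a(\sqrt t\,\zeta)=\frac{\Gamma(a)}{\Gamma(d)\Gamma(a-d)}\,t^{d-1}(1-t)^{a-d-1}\,dt\,d\sigma(\zeta),
\end{equation}
where $0<t<1$ and $\sigma$ is the normalized surface measure on $\partial\Bd$.

Representing measures also arise in a question in K\"ahler geometry. Let $\Phi$ be a real, strictly plurisubharmonic $C^2$ function on $\Bd$. Let $\HH_\Phi$ be the Hilbert module of holomorphic functions that are square integrable for
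\[
e^{-\Phi}\det(\partial_i\bar\partial_j\Phi)\,dV,
\]
where $dV$ is Lebesgue measure. The potential $\Phi$ and the metric $(\partial_i\bar\partial_j\Phi)$ are called \emph{balanced} if the reproducing kernel of $\HH_\Phi$ satisfies $K(z,z)=ce^{\Phi(z)}$ for a constant $c>0$. Thus the kernel of the module prescribes its representing measure. Adding a pluriharmonic function to $\Phi$ affects neither the metric nor this condition. By \eqref{split}, the potentials
\[
\Phi_a:=-a\log\rho,\qquad \rho(z):=1-|z|^2,\qquad a>d,
\]
are balanced. They define multiples of the hyperbolic metric.

On compact polarized manifolds with discrete automorphism group, balanced metrics are unique by a theorem of Donaldson \cite{D1}. Engli\v{s} \cite{E} raised the question of existence and uniqueness on smoothly bounded strictly pseudoconvex domains, with $e^{-\Phi}$ vanishing like a given power $a>d$ of the distance to the boundary, and conjectured a positive answer (see also \cite{BEY}). The boundary behaviour may be prescribed up to bounded factors or exactly. We record both versions of the uniqueness question for the ball, in our own wording.

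\begin{problem}\label{prob}
Let $a>d$ and let $\Phi$ be a balanced potential on $\Bd$.
\begin{enumerate}
\item[(a)] If $\Phi-\Phi_a$ is bounded, do $\Phi$ and $\Phi_a$ define the same metric?
\item[(b)] If $\Phi(z)-\Phi_a(z)\to0$ as $|z|\to1$, is $\Phi=\Phi_a$?
\end{enumerate}
\end{problem}

To our knowledge, these questions have been open even for radial potentials on the disc. The closest uniqueness result we know is due to Greco and Loi \cite{GL}. It concerns a variant of the definition with Euclidean volume form, and radial potentials on the disc for which $e^{-\Phi}$ is an entire function of $|z|^2$ (cf.\ \cite{CL} for $\mathbb C^d$). Bommier-Hato, Engli\v{s} and Youssfi \cite{BEY} proved a non-existence theorem for radial balanced metrics with regular boundary behaviour on the ball of the Kepler manifold. Examples are known on homogeneous domains \cite{LM} and on certain Hartogs domains \cite{FT}.

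We show that (b) has a positive answer in low dimensions and a negative answer in general, and that (a) has a negative answer whenever $d\ge2$. Hence the conjectured uniqueness is false in either version.

\subsection{Invariant calculus on the unit ball}

Fix an integer $d\ge1$ and a real number $a>d$. We refer to \cite{Ru} for function theory on $\Bd$. Let $\varphi_z$ be the involutive automorphism exchanging $0$ and $z$, so that
\begin{equation}\label{mob}
\rho(\varphi_z(w))=\frac{\rho(z)\rho(w)}{|1-\inp zw|^2}.
\end{equation}
The measure $d\tau:=\rho^{-a}dv_a$ is invariant under automorphisms. Put $\kappa_z:=\kappa(\cdot,z)$ and $k_z:=\rho(z)^{a/2}\kappa_z$. The operator $U_zf:=(f\circ\varphi_z)k_z$ is unitary on $\HH_a$, and $U_zk_w$ is a unimodular multiple of $k_{\varphi_z(w)}$.

We measure derivatives by
\[
|f|_j(z):=\sum_{i=1}^j\|D^i(f\circ\varphi_z)(0)\|,
\]
where $D^i$ is the real derivative of order $i$. There is no term of order zero. If $|f|+|f|_{12}\le M$ on $\Bd$, then the functions $f\circ\varphi_z$ are uniformly bounded in $C^{12}$ on $\{|w|\le1/2\}$. The interpolation inequality $\|u\|_{C^3}\le C\|u\|_{C^0}^{3/4}\|u\|_{C^{12}}^{1/4}$ then gives
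\begin{equation}\label{interp}
|f|_3(z)\le C_M\sup_{|w|\le1/2}|f(\varphi_z(w))|^{3/4}.
\end{equation}

For $h\in C^2(\Bd)$, let $H(z)$ be the matrix $a^{-1}(\partial_i\bar\partial_j(h\circ\varphi_z)(0))$, and set
\[
\Delta h:=\operatorname{tr}H,\qquad
J(h):=\det(I+H)=\frac{\det(\partial_i\bar\partial_j(\Phi_a+h))}{\det(\partial_i\bar\partial_j\Phi_a)}.
\]
The invariant Laplacian $\Delta$ is symmetric with respect to $\tau$. The spherical functions
\[
\psi_s(z):=\int_{\partial\Bd}\Big(\frac{\rho(z)}{|1-\inp z\zeta|^2}\Big)^sd\sigma(\zeta)
\]
satisfy $\psi_s(0)=1$, $\psi_s=\psi_{d-s}$, $|\psi_s|\le\psi_{\re s}$ and $\Delta\psi_s=-a^{-1}s(d-s)\psi_s$. For $0\le\beta<d/2$, we have $\psi_\beta\le1$ and $\psi_\beta\asymp\rho^\beta$ (see \cite[Section 4.2 and Proposition 1.4.10]{Ru}).

For a radial function $\xi$, write
\[
(\xi*f)(z):=\int \xi(w)f(\varphi_z(w))\,d\tau(w),\qquad \widehat\xi(s):=\int\xi\psi_s\,d\tau .
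\]
We identify $\xi$ with this convolution operator, whose integral kernel $\xi(\varphi_z(w))$ is symmetric. For $0\le\beta<d/2$, put
\[
S_\beta:=\{s:\beta\le\re s\le d-\beta\},\qquad X_\beta:=\{f:\sup|f|/\psi_\beta<\infty\},
\]
and let $\cA_\beta$ be the space of radial $\xi$ with $\|\xi\|_\beta:=\int|\xi|\psi_\beta\,d\tau<\infty$. We use two known facts.

\begin{enumerate}
\item[(F1)] The space $\cA_\beta$ is a commutative Banach algebra. The transform $\xi\mapsto\widehat\xi|_{S_\beta}$ is injective and multiplicative, and $\xi*\psi_s=\widehat\xi(s)\psi_s$ for $s\in S_\beta$ (see \cite[Chapter IV]{He}). Consequently $\xi$ has norm at most $\|\xi\|_\beta$ on $X_\beta$ and, by Schur's test with $\psi_\beta$, on $L^2(\tau)$.
\item[(F2)] Suppose that $F(s)=F(d-s)$ is holomorphic on an open strip containing $S_\beta$ and decays exponentially there as $|\im s|\to\infty$. Then $F=\widehat\xi$ for some $\xi\in\cA_\beta$. This is contained in the isomorphism theorem for $L^p$-Schwartz spaces \cite{TV,An} with $p=d/(d-\beta)$, which gives $|\xi|\le C_n\rho^{d-\beta}(1+|\log\rho|)^{-n}$ for every $n$.
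\end{enumerate}

\subsection{Statement of the main result}

Define
\begin{equation}\label{symbols}
b(s):=\frac{\Gamma(a-s)\Gamma(a-d+s)}{\Gamma(a)\Gamma(a-d)},\qquad
m(s):=\Big(1+\frac{s(d-s)}a\Big)b(s).
\end{equation}
Clearly $m(0)=m(d)=1$. The set of \emph{exceptional exponents} is
\[
Z(d,a):=\{s\in S_0\setminus\{0,d\}:m(s)=1\}.
\]
All isometries below are understood to be holomorphic.

\begin{theorem}\label{main}
Let $d\ge1$ and $a>d$. The following are equivalent:
\begin{enumerate}
\item[(i)] If $\Phi$ is balanced and $\Phi-\Phi_a=O(\rho^\delta)$ for some $\delta>0$, then $\Phi=\Phi_a$.
\item[(ii)] Statement {\rm(i)} holds for radial $\Phi$.
\item[(iii)] No $s\in Z(d,a)$ satisfies $0<\re s<d$.
\end{enumerate}
Moreover, we have the following:
\begin{enumerate}
\item[(A)] If $Z(d,a)$ is empty, then {\rm(i)} holds under the weaker assumption that $\Phi-\Phi_a\to0$ at the boundary.
\item[(B)] If {\rm(iii)} fails, then there are uncountably many radial balanced potentials with $\Phi-\Phi_a=O(\rho^\delta)$, $\delta>0$, whose metrics are complete, non-homogeneous and mutually non-isometric.
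\item[(C)] If {\rm(iii)} holds, $d\ge2$ and $f$ is a real Lipschitz function on $\partial\Bd$, then for every small $t>0$ there is a balanced potential $\Phi$, with complete metric, such that $\Phi-\Phi_a$ extends continuously to the closed ball with boundary values $tf$.
\end{enumerate}
\end{theorem}

\begin{remark}
The representing measures in (B) split as in \eqref{split}, with a different radial factor. Up to normalization, the resulting modules belong to the family $\HH_{\mathfrak c}$ of \cite[Section 2]{CPT} for trees without branching vertices. The term \emph{spherically balanced} used there has an unrelated meaning.
\end{remark}

The location of $Z(d,a)$ is studied in the appendix (see Theorem A). It gives the following answers to Problem \ref{prob}.

\begin{corollary}\label{cor1}
Problem {\rm\ref{prob}(b)} has a positive answer if $a\le d+1$ or $a\ge d^2/(4\pi)$, and hence for all $a>d$ if $d\le13$. It has a negative answer, even for radial potentials, if $2d\le a<d^2/160$. This applies, for instance, to $a=2d$ for every $d\ge321$.
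\end{corollary}

\begin{proof}
Combine (A) and (B) with Theorem A, and note that $d^2/(4\pi)\le d+1$ for $d\le13$.
\end{proof}

\begin{corollary}\label{cor2}
\begin{enumerate}
\item[(i)] Let $d=1$ and $a>1$. If $\Phi$ is balanced and $e^{-\Phi}/\rho^a$ extends to a positive continuous function on the closed disc, then $\Phi$ and $\Phi_a$ define the same metric.
\item[(ii)] Problem {\rm\ref{prob}(a)} has a negative answer for all $d\ge2$ and $a>d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Subtract from $\Phi$ the harmonic extension of the boundary values of $\Phi-\Phi_a$, and apply Corollary \ref{cor1}.

(ii) If Theorem \ref{main}(iii) fails, use (B). Otherwise use (C) with $f(\zeta)=|\zeta_1|^2$. A pluriharmonic function that is continuous on the closed ball has the same mean over all circles $\{e^{i\theta}\zeta\}$, $\zeta\in\partial\Bd$. Hence $\Phi-\Phi_a$ is not pluriharmonic.
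\end{proof}

The passage from modules to their representing measures also appears in \cite{CPT}; no theorem of that paper is needed. Several ideas are borrowed. The fixed point formulation and the convexity along one-parameter groups of inner products come from the compact theory \cite{D1,D2}, where the Berezin transform is known to govern the linearization (see \cite{IP}). The formula for $b$ goes back to Berezin \cite{Be}. Ahern, Flores and Rudin \cite{AFR} discovered, for a linear mean value problem, that complex solutions of a gamma function equation can produce a threshold in the dimension.

The proof is arranged as follows.
\begin{itemize}
\item In Section 2, we perturb the representing measure of $\HH_a$.
\begin{itemize}
\item[$\diamond$] The splitting \eqref{split} makes the linearized problem a radial convolution equation. Its symbol is computed from moments of the radial factor (Lemma \ref{linear}).
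\item[$\diamond$] The nonlinear remainder is controlled by the oscillation of the perturbation (Lemma \ref{quad}).
\item[$\diamond$] A comparison of two operator-valued measures excludes square integrable perturbations in every dimension (Theorem \ref{rigid}).
\end{itemize}
\item In Section 3, we show that a decaying perturbation is square integrable when there are no exceptional exponents. We also show that an exceptional exponent in the open strip generates new balanced metrics.
\end{itemize}

\section{Perturbations of the representing measure}

\subsection{A moment formula}

Consider the operators
\[
Bf:=\rho^a*f,\qquad Lf:=\big((d+1-a|z|^2)\rho^a\big)*f .
\]
Both belong to $\cA_0$. The first is the Berezin transform:
\[
Bf(z)=\int f\circ\varphi_z\,dv_a=\int f|k_z|^2\,dv_a .
\]

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(i)] For bounded $f$ and $j\ge1$, we have $|Lf|+|Lf|_j+|Bf|_j\le C_jB|f|$. If $f\ge0$ and $|w|\le1/2$, then $Bf(\varphi_z(w))\le CBf(z)$.
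\item[(ii)] $B(\rho^\gamma)\le C_\gamma\rho^\gamma$ for $0\le\gamma<a$.
\item[(iii)] If $h$ and $|h|_2$ are bounded, then $Lh=B(h-\Delta h)$. In particular, $L1=1$.
\item[(iv)] $\widehat B=b$ and $\widehat L=m$ on $S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mob}, the integral kernels of $B$ and $L$ at $(x,w)$, and their derivatives in $x$, are $O(\rho(w)^a)$ for $|x|\le1/2$. This proves (i) at $z=0$. The general case follows because $B$ and $L$ commute with automorphisms. Part (ii) follows from \eqref{mob} and \cite[Proposition 1.4.10]{Ru}.

A computation gives $\Delta\rho^a=(a|z|^2-d)\rho^a$. Part (iii) now follows from Green's formula. No boundary term appears, since $\rho^a+|\rho^a|_2\in L^1(\tau)$ and there are compactly supported cutoffs $\chi_n\uparrow1$ with $|\chi_n|_2$ uniformly bounded.

For (iv), let $(s)_n=s(s+1)\cdots(s+n-1)$. The spherical factor in \eqref{split} has moments $\int|\zeta_1|^{2n}d\sigma=n!/(d)_n$, and so
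\[
\psi_s(z)=\rho(z)^s\sum_{n\ge0}\frac{(s)_n^2}{n!\,(d)_n}|z|^{2n}.
\]
The radial factor gives
\[
\int|z|^{2n}\rho^s\,dv_a=\frac{\Gamma(a)\Gamma(a-d+s)}{\Gamma(a-d)\Gamma(a+s)}\,\frac{(d)_n}{(a+s)_n}.
\]
For $0<s<d$, integrate term by term and use Gauss's formula
\[
\sum_{n\ge0}\frac{(s)_n^2}{n!\,(a+s)_n}=\frac{\Gamma(a+s)\Gamma(a-s)}{\Gamma(a)^2}.
\]
This yields $\widehat B(s)=b(s)$, and the identity extends to $S_0$ by analyticity and continuity. Since $\psi_s=B\psi_s/b(s)$, part (i) allows us to apply (iii) to $\psi_s$. Hence $\widehat L=m$.
\end{proof}

The product formula for the gamma function gives
\begin{equation}\label{product}
\frac1{b(s)}=\prod_{k\ge0}\big(1+p_k\,s(d-s)\big),\qquad p_k:=\frac1{(a+k)(a+k-d)}.
\end{equation}
Thus $0<b(\beta)<1$ for $0<\beta<d/2$. Let $C_0$ be the space of continuous functions on $\Bd$ that tend to $0$ at the boundary. Each $f\in C_0$ satisfies $|f|\le\varepsilon+C_\varepsilon\psi_\beta$ for every $\varepsilon>0$. It follows that
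\begin{equation}\label{czero}
Bf,\ Lf\in C_0\quad\text{and}\quad\|B^nf\|_\infty\to0,\qquad f\in C_0.
\end{equation}

\begin{lemma}\label{invert}
The set $Z(d,a)$ is finite. Moreover:
\begin{enumerate}
\item[(i)] If $0<\beta<d/2$ and $Z(d,a)\cap S_\beta=\emptyset$, then $I-L$ has an inverse $I+R$ with $R\in\cA_\beta$.
\item[(ii)] If $Z(d,a)=\emptyset$, then $I-B=(I+P)(I-L)$ for some $P\in\cA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $b$ and $m$ are holomorphic for $d-a<\re s<a$ and invariant under $s\mapsto d-s$. By Stirling's formula, they decay exponentially on closed substrips. Hence $1-m$ has finitely many zeros in each closed substrip. For (i), apply (F2) to $m/(1-m)$, and then use (F1).

For (ii), telescoping gives
\begin{equation}\label{sum}
\frac1a<p:=\sum_{k\ge0}p_k=\frac1d\sum_{j=1}^d\frac1{a-j}\le\frac1{a-d}.
\end{equation}
By \eqref{product}, $m'(0)=d(1/a-p)\ne0$. Thus $0$ and $d$ are simple zeros of $1-m$, and $m-b$ vanishes at both points. Apply (F2) to $(m-b)/(1-m)$.
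\end{proof}

\subsection{A quadratic estimate}

We first note that a bound on the diagonal of a kernel controls all its derivatives.

\begin{lemma}\label{reg}
Let $K$ be the reproducing kernel of a Hilbert space of holomorphic functions on $\Bd$. If $K(z,z)=\rho(z)^{-a}e^{u(z)}$ and $|u|\le M$, then $|u|_j\le C_{j,M}$ for every $j$.
\end{lemma}

\begin{proof}
The positive kernel $k_z(x)K(\varphi_z(x),\varphi_z(y))\overline{k_z(y)}$ has diagonal $\rho^{-a}e^{u\circ\varphi_z}$. By the Cauchy--Schwarz inequality, it is bounded for $|x|,|y|\le1/2$, uniformly in $z$. It is holomorphic in $(x,\bar y)$, so Cauchy's estimates bound its derivatives at the origin. Since its diagonal is at least $e^{-M}$, we may take logarithms.
\end{proof}

For a bounded real function $g$, let $G_g$ be the positive invertible operator on $\HH_a$ defined by
\[
\inp{G_gf}f=\int|f|^2e^{-g}\,dv_a .
\]
The module with representing measure $e^{-g}v_a$ has kernel functions $G_g^{-1}\kappa_z$. The diagonal of its kernel is therefore $\rho^{-a}e^{\Lambda(g)}$, where
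\[
\Lambda(g)(z):=\log\inp{G_g^{-1}k_z}{k_z}.
\]
We have $|\Lambda(g)|\le\|g\|_\infty$. Conjugation by $U_z$ shows that $\Lambda(g\circ\varphi_z)=\Lambda(g)\circ\varphi_z$. Similarly, $\Lambda$ commutes with unitary changes of variables.

\begin{definition}
A real function $h\in C^2(\Bd)$ is \emph{admissible}, with bound $M$, if $\Phi_a+h$ is strictly plurisubharmonic and $|h|+|h|_2+|\log J(h)|\le M$. For such $h$, put
\begin{align*}
g_h&:=h-\log J(h),& T(h)&:=\Lambda(g_h),& N(h)&:=T(h)-Lh,\\
V_h&:=B(h^2)-(Bh)^2,& \Omega_h&:=V_h+B(|h|_2^2).
\end{align*}
\end{definition}

The variance $V_h$ makes sense for every bounded real $h$, and $V_h(z)=\min_{c\in\mathbb R}B((h-c)^2)(z)$. The representing measure of $\HH_{\Phi_a+h}$ is a constant multiple of $e^{-g_h}v_a$. Hence
\begin{equation}\label{bal}
\Phi_a+h\text{ is balanced if and only if }T(h)-h\text{ is constant.}
\end{equation}

\begin{lemma}\label{quad}
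If $h$ is admissible with bound $M$, then
\[
|N(h)|\le C_M\Omega_h,\qquad |N(h)|+|N(h)|_3\le C_M\Omega_h^{3/4}.
\]
\end{lemma}

\begin{proof}
Write $g=g_h$. The number $e^{-\Lambda(g)(0)}$ is the minimum of $\int|f|^2e^{-g}dv_a$ over $f\in\HH_a$ with $f(0)=1$. Since $v_a$ is radial, such an $f$ satisfies $\int\log|f|^2dv_a\ge0$. Jensen's inequality therefore gives $\Lambda(g)(0)\le Bg(0)$. The choice $f=1$ gives $\Lambda(g)(0)\ge-\log B(e^{-g})(0)$. By invariance and Taylor's formula,
\[
0\le Bg-\Lambda(g)\le Bg+\log B(e^{-g})\le C_MV_g .
\]
Further, $|\log J(h)|\le C_M|h|_2$ and $|\log J(h)-\Delta h|\le C_M|h|_2^2$. In particular, $V_g\le C_M\Omega_h$. By Lemma \ref{linear}(iii),
\[
N(h)=(\Lambda(g)-Bg)-B(\log J(h)-\Delta h),
\]
and the first estimate follows.

By Lemmas \ref{linear}(i) and \ref{reg}, we have $|N(h)|+|N(h)|_{12}\le C_M$. By Lemma \ref{linear}(i) and the description of $V_h$ as a minimum, $\Omega_h(\varphi_z(w))\le C\Omega_h(z)$ for $|w|\le1/2$. The second estimate now follows from \eqref{interp} and the boundedness of $\Omega_h$.
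\end{proof}

\subsection{Comparison of operator-valued measures}

Write $x\otimes x$ for the operator $f\mapsto\inp fx x$. In terms of the operator-valued measure $k_z\otimes k_z\,d\tau(z)$, we have the weak integrals
\begin{equation}\label{ovm}
\int k_z\otimes k_z\,d\tau=I,\qquad \int e^{-g(z)}k_z\otimes k_z\,d\tau=G_g .
\end{equation}
In particular, the Hilbert--Schmidt norm is given by $\|Y\|_{HS}^2=\int\|Yk_z\|^2d\tau$.

The next proof adapts Donaldson's convexity argument. The traces that occur in the compact case need not exist here, so we work with a difference of two operator-valued measures.

\begin{theorem}\label{rigid}
If $h$ is admissible, $T(h)=h$ and $g_h\in L^2(\tau)$, then $h=0$.
\end{theorem}

\begin{proof}
Write $g=g_h$. We have $\|(G_g-I)k_z\|^2\le B(|e^{-g}-1|^2)(z)$, and $B$ preserves integrals with respect to $\tau$. Thus $G_g-I$ is Hilbert--Schmidt, and so is the self-adjoint operator $A:=-\log G_g$. Put
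\[
u_t(z):=\log\inp{e^{tA}k_z}{k_z},\qquad 0\le t\le1 .
\]
Then $u_0=0$ and $u_1=T(h)=h$. Dots denote derivatives in $t$.

\smallskip\noindent\emph{Step 1: estimates.}
Let $\eta(z):=\sup_{|w|\le1/2}\|Ak_{\varphi_z(w)}\|$. The map $w\mapsto AU_z\kappa_w$ is antiholomorphic, so the sub-mean value inequality gives $\eta^2\le CB(\|Ak_{(\cdot)}\|^2)$. Hence $\eta$ is bounded and belongs to $L^2(\tau)$.

If $Y=e^{tA}-I$ or $Y=Ae^{tA}$, then $\|Yf\|\le C\|Af\|$ for all $f$. Thus $|\inp{YU_z\kappa_y}{U_z\kappa_x}|\le C\eta(z)$ for $|x|,|y|\le1/2$. Also, $\inp{e^{tA}k_z}{k_z}$ is bounded above and below. Cauchy's estimates now give the first of the inequalities
\begin{equation}\label{eta}
|u_t|_2+|\dot u_t|+|\dot u_t|_2\le C\eta,\qquad 0\le\ddot u_t\le C\eta^2 .
\end{equation}
The second holds because $\ddot u_t=e^{-u_t}\inp{A^2e^{tA}k_z}{k_z}-\dot u_t^2$.

\smallskip\noindent\emph{Step 2: convexity.}
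Let $x=e^{tA/2}\kappa_z$, and let $\Pi$ be the orthogonal projection onto $x^\perp$. Since $\Phi_a+u_t=\log\|x\|^2$, differentiation gives
\[
\partial_i\bar\partial_j(\Phi_a+u_t)=\frac{\inp{\Pi\bar\partial_jx}{\Pi\bar\partial_ix}}{\|x\|^2},\quad
\bar\partial_j\dot u_t=\frac{\inp{\Pi\bar\partial_jx}{\Pi Ax}}{\|x\|^2},\quad
\ddot u_t=\frac{\|\Pi Ax\|^2}{\|x\|^2}.
\]
The vectors $x,\bar\partial_1x,\ldots,\bar\partial_dx$ are linearly independent, so $\Phi_a+u_t$ defines a K\"ahler metric. Let $|\cdot|_{(t)}$ be its norm on $(1,0)$-forms, and let $\Delta_t$ be the trace of $\partial\bar\partial$ with respect to it. The three formulas show that
\begin{equation}\label{dist}
D_t(z):=\ddot u_t-|\partial\dot u_t|_{(t)}^2
=\|x\|^{-2}\operatorname{dist}\big(Ax,\operatorname{span}\{x,\bar\partial_1x,\ldots,\bar\partial_dx\}\big)^2 .
\end{equation}

Define
\[
F(t):=\int\big(\dot u_tJ(u_t)-\dot u_0\big)\,d\tau .
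\]
By \eqref{eta}, both the integrand and its $t$-derivative $(\ddot u_t+\dot u_t\Delta_t\dot u_t)J(u_t)$ are $O(\eta^2)$. Here we use that, in the coordinates given by $\varphi_z$, the coefficients of $J(u_t)\Delta_t$ are cofactors of a bounded matrix.

The measure $J(u_t)d\tau$ is a constant multiple of the volume of the metric. Integrate by parts against the cutoffs $\chi_n$ from the proof of Lemma \ref{linear}. The error is at most $C\int|\chi_n|_1\eta^2d\tau$, which tends to $0$. Therefore
\begin{equation}\label{Fprime}
F(0)=0,\qquad F'(t)=\int D_t\,J(u_t)\,d\tau\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 3: $F(1)=0$.}
Put $y_z:=e^{-g(z)/2}e^{A/2}k_z$. By \eqref{ovm}, $\int y_z\otimes y_z\,d\tau=I$. Moreover, $\|y_z-k_z\|\le C(|g(z)|+\eta(z))$, which is square integrable. For a self-adjoint Hilbert--Schmidt operator $Y$, we have
\[
|\inp{Yy_z}{y_z}-\inp{Yk_z}{k_z}|\le\|y_z-k_z\|\,(\|Yy_z\|+\|Yk_z\|).
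\]
Hence the linear functional
\[
\mathcal E(Y):=\int\big(\inp{Yy_z}{y_z}-\inp{Yk_z}{k_z}\big)\,d\tau
\]
satisfies $|\mathcal E(Y)|\le C\|Y\|_{HS}$. If $Y$ has finite rank, then $\mathcal E(Y)=\operatorname{tr}Y-\operatorname{tr}Y=0$. By density, $\mathcal E(A)=0$. Since $u_1=h$,
\[
\inp{Ay_z}{y_z}=e^{-g+h}\dot u_1=J(u_1)\dot u_1 .
\]
Thus $F(1)=\mathcal E(A)=0$.

\smallskip\noindent\emph{Step 4: $A=0$.}
By \eqref{Fprime} and continuity, $D_t(z)=0$ for all $t$ and $z$. Taking $t=0$ in \eqref{dist} and using $(Af)(z)=\inp f{A\kappa_z}$, we find functions $c_0,\ldots,c_d$ such that
\[
Af=c_0f+\sum_{j=1}^dc_j\partial_jf,\qquad f\in\HH_a .
\]
For $j\ge1$, the commutator of $A$ with multiplication by $z_j$ is compact, and it equals multiplication by $c_j$. Thus $c_j$ is holomorphic. Since $k_z\to0$ weakly as $|z|\to1$, the function $c_j(z)=\inp{c_jk_z}{k_z}$ tends to $0$ at the boundary, and so $c_j=0$. Now $A$ is multiplication by $c_0$, and the same argument gives $c_0=0$. Hence $h=u_1=0$.
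\end{proof}

\section{Proof of the main result}

We begin by putting Problem \ref{prob}(b) into the setting of Section 2.

\begin{lemma}\label{setup}
If $\Phi_a+h$ is balanced and $h\in C_0$, then $h$ is admissible, $|h|_{12}$ is bounded, $\Omega_h\in C_0$ and $T(h)=h$. Consequently,
\begin{equation}\label{eq}
(I-L)h=N(h).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $|h|_{12}$ is bounded. By \eqref{interp}, $|h|_2\in C_0$. Thus $J(h)$ is positive, continuous and tends to $1$ at the boundary, so $h$ is admissible. By \eqref{czero} and Lemma \ref{quad}, both $\Omega_h$ and $T(h)-h=N(h)+Lh-h$ lie in $C_0$. The latter function is constant by \eqref{bal}, so it vanishes.
\end{proof}

The next result improves convergence to decay at a power rate. Its proof uses the fact that $N(h)$ is controlled by the variance of $h$.

\begin{proposition}\label{decay}
Suppose that $Z(d,a)=\emptyset$. If $\Phi_a+h$ is balanced and $h\in C_0$, then $h\in X_\beta$ for $0<\beta<d/2$.
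\end{proposition}

\begin{proof}
Write $N,V,\Omega$ for $N(h),V_h,\Omega_h$. By \eqref{eq}, $h-c=L(h-c)+N$ for every constant $c$. At a point $z$, choose $c=Bh(z)$. Lemmas \ref{linear}(i) and \ref{quad} give $|h|_2\le C(V^{1/2}+\Omega^{3/4})$. Hence, for some constant $C_1$,
\begin{equation}\label{om}
\Omega\le(I+C_1B)V+C_1B(\Omega^{3/2}).
\end{equation}
Let $P$ be as in Lemma \ref{invert}(ii), and let $|P|\in\cA_0$ be convolution with the modulus of its kernel. Then $h-Bh=(I+P)N$, and so
\begin{equation}\label{hB}
|h-Bh|\le C(I+|P|)\Omega .
\end{equation}

Note that
\[
V=(B-I)(h^2)+(h+Bh)(h-Bh).
\]
Since $h+Bh$ and $\Omega$ lie in $C_0$, for every $\varepsilon>0$ we obtain
\[
V\le(B-I)(h^2)+\varepsilon(I+|P|)\Omega+C_\varepsilon\psi_\beta,\qquad
\Omega^{3/2}\le\varepsilon\Omega+C_\varepsilon\psi_\beta .
\]
Substitution in \eqref{om} gives
\[
(I-\varepsilon Q)\Omega\le(I+C_1B)(B-I)(h^2)+C'_\varepsilon\psi_\beta,
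\]
where $Q:=(I+C_1B)(I+|P|)+C_1B$ does not depend on $\varepsilon$.

Fix $\varepsilon$ so small that $\sum_{n\ge0}(\varepsilon Q)^n$ converges in $\mathbb CI+\cA_0$. This sum preserves pointwise inequalities. Applying it, we get
\[
\Omega\le W(B-I)(h^2)+C\psi_\beta,
\]
where $W\in\mathbb CI+\cA_0$ preserves positivity and commutes with $B$. Therefore
\[
\sum_{j<n}B^j\Omega\le WB^n(h^2)-W(h^2)+\frac{C}{1-b(\beta)}\psi_\beta .
\]
Letting $n\to\infty$ and using \eqref{czero}, we obtain $\sum_{j\ge0}B^j\Omega\le C\psi_\beta$. By \eqref{czero} again, $h=\sum_{j\ge0}B^j(h-Bh)$. Now \eqref{hB} yields
\[
|h|\le C(I+|P|)\sum_{j\ge0}B^j\Omega\le C\psi_\beta.\qedhere
\]
\end{proof}

In the other direction, solutions of the linearized equation can be corrected to balanced potentials.

\begin{proposition}\label{exist}
Let $0<\delta\le\beta\le3\delta/2$ and $\beta<d/2$, and suppose that $Z(d,a)\cap S_\beta=\emptyset$. Let $u$ be a bounded real function with $Lu=u$ and $V_u=O(\rho^{2\delta})$. Then for every small $t>0$ there is $r_t\in X_\beta$ such that $\Phi_a+tu+r_t$ is balanced and its metric is complete. If $u$ is radial, then $r_t$ can be chosen radial.
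\end{proposition}

\begin{proof}
Since $u-c=L(u-c)$ for constants $c$, Lemma \ref{linear}(i) shows that $u$ is smooth and $|u|_2\le CV_u^{1/2}\le C\rho^\delta$. Consider the closed convex set
\[
\mathcal K:=\{r:\ |r|+|r|_2\le t\rho^\beta\}
\]
in the Fr\'echet space of real $C^2$ functions on $\Bd$. If $u$ is radial, include only radial $r$. The constants below do not depend on $t$ or $r$.

For small $t$ and $r\in\mathcal K$, the function $h=tu+r$ is admissible with bound $1$. The metric of $\Phi_a+h$ is uniformly comparable to that of $\Phi_a$, and hence complete. Lemma \ref{linear}(ii) gives $\Omega_h\le Ct^2\rho^{2\delta}$. By Lemma \ref{quad},
\[
|N(h)|+|N(h)|_3\le Ct^{3/2}\rho^\beta .
\]
With $R$ as in Lemma \ref{invert}(i), put $\Theta(r):=(I+R)N(tu+r)$. This function is real, since $I-L$ is real and injective on $X_\beta$. By (F1), $|\Theta(r)|\le Ct^{3/2}\rho^\beta$. As $\Theta(r)=N(h)+L\Theta(r)$, Lemma \ref{linear} gives
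\[
|\Theta(r)|+|\Theta(r)|_3\le Ct^{3/2}\rho^\beta .
\]
Thus, for small $t$, the map $\Theta$ sends $\mathcal K$ into a compact subset of $\mathcal K$, by the Arzel\`a--Ascoli theorem.

To check continuity, let $r_n\to r$ in $\mathcal K$ and put $h_n=tu+r_n$. Then $g_{h_n}\to g_h$ pointwise and boundedly, so $G_{g_{h_n}}\to G_{g_h}$ strongly. The inverses are uniformly bounded, so they also converge strongly. Hence $N(h_n)\to N(h)$ pointwise. By dominated convergence, $\Theta(r_n)\to\Theta(r)$ pointwise, and by compactness the convergence holds in $\mathcal K$.

The Schauder--Tychonoff theorem provides a fixed point $r_t$. For $h=tu+r_t$, we have $(I-L)h=(I-L)r_t=N(h)$. This says that $T(h)=h$, and \eqref{bal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i) $\Rightarrow$ (ii) is trivial.

\smallskip\noindent
(iii) $\Rightarrow$ (i). Let $h=\Phi-\Phi_a$. By Lemma \ref{setup} and \eqref{interp}, after decreasing $\delta$ we have $0<\delta<d/2$ and
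\begin{equation}\label{boot}
|h|+|h|_2=O(\rho^\delta).
\end{equation}
Then $\Omega_h=O(\rho^{2\delta})$, and so $|N(h)|+|N(h)|_3=O(\rho^{3\delta/2})$. Let $\delta\le\beta\le3\delta/2$ with $\beta<d/2$. By Lemma \ref{invert}(i), $I-L$ is bijective on both $X_\beta$ and $X_\delta\supseteq X_\beta$. Hence \eqref{eq} implies $h\in X_\beta$. It also gives
\begin{equation}\label{second}
|h|_2\le CB|h|+|N(h)|_2 .
\end{equation}
Thus \eqref{boot} holds with $\beta$ in place of $\delta$.

After finitely many repetitions, \eqref{boot} holds with $d/3<\delta<d/2$. Then $\rho^{3\delta/2}\in L^2(\tau)$. By (F1), $h=(I+R)N(h)\in L^2(\tau)$, and by \eqref{second}, $|h|_2\in L^2(\tau)$. Therefore $g_h\in L^2(\tau)$, and Theorem \ref{rigid} gives $h=0$.

\smallskip\noindent
Statement (A) follows from this implication and Proposition \ref{decay}.

\smallskip\noindent
We next prove (B), which also gives (ii) $\Rightarrow$ (iii). The finite set $Z(d,a)$ is invariant under $s\mapsto d-s$. It does not meet the line $\re s=d/2$. Indeed, on that line $\lambda=s(d-s)$ is positive, and $1/b(s)\ge1+p\lambda>1+\lambda/a$ by \eqref{product} and \eqref{sum}. So we may choose $s_0\in Z(d,a)$ with $\delta:=\re s_0\in(0,d/2)$ as large as possible. Fix $\beta$ with $\delta<\beta<\min\{3\delta/2,d/2\}$. Then $Z(d,a)\cap S_\beta=\emptyset$.

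The radial function $u=\re\psi_{s_0}$ satisfies $Lu=u$, $u(0)=1$ and $V_u\le B(u^2)=O(\rho^{2\delta})$. Proposition \ref{exist} gives radial balanced potentials $\Phi_a+h_t$ with complete metrics, where $h_t=tu+r_t=O(\rho^\delta)$. Since $I-L$ is injective on $X_\beta$, we have $u\notin X_\beta$. Hence the functions $h_t$ are nonzero and pairwise distinct.

Suppose that an automorphism $\phi$ pulls back the metric of $\Phi_a+h_t$ to that of $\Phi_a+h_{t'}$. Then $h_t\circ\phi-h_{t'}$ is pluriharmonic and lies in $C_0$, so it vanishes. Thus $\phi$ maps the set where $|h_{t'}|$ is maximal onto the set where $|h_t|$ is maximal. Each of these compact sets lies in a unique smallest closed hyperbolic ball, which is centred at $0$ by symmetry. Hence $\phi(0)=0$, so $\phi$ is unitary and $t=t'$. This shows that the metrics are mutually non-isometric. It also shows that their isometries fix the origin, so none of them is homogeneous.

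\smallskip\noindent
Finally, we prove (C). Extend $f$ to a Lipschitz function on the closed ball, and consider the invariant Poisson integral
\[
u(z)=\mathcal P[f](z):=\int_{\partial\Bd}f(\varphi_z(\zeta))\,d\sigma(\zeta).
\]
Poisson integrals of continuous functions attain their boundary values continuously and have the invariant mean value property \cite[Sections 3.3 and 4.2]{Ru}. They are therefore fixed by $B$ and $L$. For fixed $z$ and $c=f(z)$, we have $(u-c)^2\le\mathcal P[(f-c)^2]$. Since $\int\varphi_z\,d\sigma=z$, it follows that
\[
V_u(z)\le\mathcal P[(f-c)^2](z)\le C\int|\varphi_z(\zeta)-z|^2d\sigma(\zeta)=C\rho(z).
\]
Apply Proposition \ref{exist} with $\delta=\beta=1/2<d/2$.
\end{proof}

Some questions remain. We have not treated existence on general strictly pseudoconvex domains. Without a rate of decay, we have not decided Problem \ref{prob}(b) when $Z(d,a)$ is nonempty and lies on the boundary of $S_0$. The following questions are also left open.

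\begin{problem}
Does Problem \ref{prob}(a) have a positive answer for $d=1$? What is the least $d$ for which Problem \ref{prob}(b) has a negative answer for some $a$? By Corollary \ref{cor1}, it lies between $14$ and $321$.
\end{problem}

\appendix
\section{Exceptional exponents occur only in high dimensions}

\begin{thmA}
Let $d\ge1$ and $a>d$.
\begin{enumerate}
\item[(i)] If $a\le d+1$ or $a\ge d^2/(4\pi)$, then $Z(d,a)=\emptyset$.
\item[(ii)] If $2d\le a<d^2/160$, then $Z(d,a)$ contains a point with $0<\re s<d$.
\end{enumerate}
\end{thmA}

\begin{proof}
Write $\lambda=s(d-s)=x+iy$. If $s=\beta+it$, then $x=\beta(d-\beta)+t^2$ and $y=t(d-2\beta)$. Thus $s\in S_0$ implies $y^2\le d^2x$, while $y^2<d^2x$ implies $0<\re s<d$. By \eqref{product}, the equation $m(s)=1$ reads
\begin{equation}\label{char}
\prod_{k\ge0}(1+p_k\lambda)=1+\lambda/a .
\end{equation}

(i) Suppose that \eqref{char} holds with $\lambda\ne0$ and $y^2\le d^2x$. We show that $d+1<a<d^2/(4\pi)$. By conjugation, we may assume $y\ge0$. Since $x\ge0$, the function $u\mapsto|1+u\lambda|$ is strictly increasing on $[0,\infty)$. Taking moduli in \eqref{char} gives $p_0<1/a$, that is, $a>d+1$.

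If $x\ge y$, then for $u,v\ge0$,
\[
|1+u\lambda|^2|1+v\lambda|^2-|1+(u+v)\lambda|^2\ge2uv(x^2-y^2)\ge0 .
\]
By \eqref{sum}, the left side of \eqref{char} would then have modulus at least $|1+p\lambda|>|1+\lambda/a|$. Hence $0<x<y$.

Define
\begin{align*}
\theta(u)&:=\arg(1+u\lambda)=\int_0^u\frac{y\,dv}{|1+v\lambda|^2},\\
q(u)&:=\log|1+u\lambda|-\frac xy\,\theta(u)=\int_0^u\frac{v|\lambda|^2\,dv}{|1+v\lambda|^2}.
\end{align*}
The function $\theta$ is concave and strictly increasing, so $\sum_k\theta(p_k)\ge\theta(p)>\theta(1/a)$. By \eqref{char}, $\sum_k\theta(p_k)=\theta(1/a)+2\pi n$ for an integer $n\ge1$. Comparing moduli as well, we obtain
\[
q(1/a)=\sum_kq(p_k)+\frac{2\pi nx}y>\frac{2\pi x}y .
\]
On the other hand, $|1+v\lambda|^2\ge2v(|\lambda|+x)$ and $|\lambda|^2\le y(|\lambda|+x)$. Hence $q(1/a)\le y/(2a)$. It follows that $4\pi ax<y^2\le d^2x$, as required.

(ii) The hypothesis gives $a-d\ge d>320$. By \eqref{sum}, $\gamma:=ap$ lies in $(1,2]$. Put $\lambda=aw$, where $w$ ranges over the rectangle
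\[
\mathcal R:=\{w:\ 2/5\le\re w\le5/2,\ \ 3\le\im w\le8\}.
\]
With the principal logarithm, define
\[
E(w):=\gamma w-\sum_{k\ge0}\Log(1+ap_kw),\qquad
\Psi(w):=\frac{\Log(1+w)+2\pi i+E(w)}\gamma .
\]
Since $|\zeta-\Log(1+\zeta)|\le|\zeta|^2/2$ for $\re\zeta\ge0$, we have
\[
\frac{|E(w)|}\gamma\le\frac{a^2|w|^2p_0p}{2\gamma}=\frac{|w|^2}{2(a-d)}<\frac{71}{640}<\frac18 .
\]
On $\mathcal R$, we have $3\le|1+w|\le9$ and $0<\arg(1+w)<\pi/2$. Therefore
\[
\frac25<\frac{\log3}2-\frac18\le\re\Psi\le\log9+\frac18<\frac52,\qquad
3<\pi-\frac18\le\im\Psi\le\frac{5\pi}2+\frac18<8 .
\]
Thus $\Psi$ maps $\mathcal R$ continuously into itself, and Brouwer's theorem gives a fixed point $w$. At this point,
\[
\sum_k\Log(1+p_k\lambda)=\Log(1+\lambda/a)+2\pi i,
\]
so \eqref{char} holds. Finally, $y^2/x\le64a/(2/5)=160a<d^2$, and hence $0<\re s<d$.
\end{proof}

\end{document}
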